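\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}[1]{\mathbb{S}^{#1}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Corank gaps for spherical designs]{Corank Gaps above the Fisher Bound for Spherical Designs of Even Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical $2m$-design on $\Sph{d-1}$ has $D_m+c$ points, where $D_m$ is the Fisher bound and $c\ge0$ is the corank. Singh and Parmar determined the minimum $4$-design on $\Sph2$ by excluding $c\le2$ for $(d,m)=(3,2)$. We prove that corank one never occurs for $d\ge3$ and $m\ge2$, and that the gap above the Fisher bound grows with the dimension. For $m\ge3$ every $2m$-design has at least
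\[
 D_m+\kappa_m d
\]
points, with $\kappa_m>0$. At strength four a non-tight design has corank at least $(\frac12-o(1))\sqrt d$, and at least three whenever $d\ge11$.

The corank-one theorem rests on a divisibility property of the reproducing kernel. The growing bounds come from an approximate Larman--Rogers--Seidel theorem, applied to the graphs obtained by sorting the inner products into clusters. Corank two at strength four is not decided here for $4\le d\le10$, nor are the cardinalities $13$ and $15$ on $\Sph2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Main result and scope.}
A \emph{spherical $t$-design} is a finite set $X\subset\Sph{d-1}$ on which every polynomial of degree at most $t$ has the same mean as on the sphere. Delsarte, Goethals and Seidel \cite{DGS} showed that a $2m$-design has at least
\[
 D_m=\binom{d+m-1}{m}+\binom{d+m-2}{m-1}
\]
points. Following Singh and Parmar \cite{SP}, we call $c=|X|-D_m$ the \emph{corank}. Designs of corank zero are \emph{tight}, and they do not exist when $d\ge3$ and $m\ge3$ \cite{BD}.

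The main theorem of \cite{SP} says that a $4$-design on $\Sph2$ has at least twelve points, that is, $c\ge3$ when $(d,m)=(3,2)$. We show that this gap is one instance of a phenomenon present at every even strength, and that it widens with the dimension.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $m\ge2$, and let $X\subset\Sph{d-1}$ be a spherical $2m$-design with $D_m+c$ points.
\begin{enumerate}
\item[(a)] $c\ne1$.
\item[(b)] If $m\ge3$, then $c\ge\kappa_md$, where $\kappa_m>0$ depends only on $m$.
\item[(c)] If $m=2$ and $c\neq0$, then $c\ge(\frac12-o(1))\sqrt d$ as $d\to\infty$. Moreover $c\ge3$ for every $d\ge11$.
\end{enumerate}
\end{theorem}

The best earlier results at fixed strength and large dimension are those of \cite{GN,SP}, which give $c\ge2$ for non-tight designs. As far as we know, (b) and (c) are the first such bounds that tend to infinity.

Three problems are posed at the end of \cite{SP}. Part (a) solves the third, on corank one. Part (c) solves the second, on corank two at strength four, except in the seven dimensions $4\le d\le10$. We do not solve the first, which is the conjecture of Hardin and Sloane \cite{HS} that no $4$-design on $\Sph2$ has $13$ or $15$ points.

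\medskip
\noindent\textbf{Corank one.}
Singh and Parmar excluded corank one for $m\le3$, for $d\le m+1$, and for certain arithmetic families of dimensions. Glazyrin and Nozaki \cite{GN} excluded it for $m\le12$, and for each fixed $m$ in all sufficiently large dimensions. Both papers exploit common factors of the coefficients of the reproducing kernel, through Newton polygons in \cite{SP} and through a resultant in \cite{GN}. We show by an eigenvalue argument that \emph{no} prime, however small, can divide all these coefficients. A comparison of two binomial coefficients then covers the range $d\ge m+2$, apart from two pairs $(d,m)$ that are treated separately.

\medskip
\noindent\textbf{Larger corank.}
When $c$ is small compared with $d$, the inner products of $X$ lie in $m$ short intervals. Each interval defines a graph on $X$. For a tight design, the adjacency matrix plus a suitable scalar matrix has low rank, and this forces the scalar to be an integer. For positive corank there is an error term, which we expand in the Gale vectors of the design. Lemma~\ref{lem:integer} turns the expansion into approximate integrality and a rank bound.

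For $m\ge4$ we add the two outermost graphs. The near symmetry of the kernel makes the leading error term very small, but not zero. The resulting integer matrix has too many small nonzero eigenvalues, and this gives (b). Strengths four and six are handled by computing the scalar.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:tools} fixes notation and proves the lemma on integer matrices. Theorem~\ref{thm:main}(a) is proved in Section~\ref{sec:one}, part (b) in Sections~\ref{sec:clusters} and~\ref{sec:linear}, and part (c) in Section~\ref{sec:four}. Section~\ref{sec:open} lists what remains.

\medskip
\noindent\textbf{Related work.}
The Gale coupling \eqref{eq:gale} is taken from \cite{SP}. It also underlies \cite{GN}, where it is traced to Mimura \cite{Mimura} and combined with semidefinite programming to exclude further individual cardinalities. Exact integrality for few-distance sets is due to Neumann (see \cite{LS}), to Larman, Rogers and Seidel \cite{LRS}, and to Nozaki \cite{Nozaki}. Determinant estimates of the kind we use are familiar for Seidel matrices; see for instance \cite{GKMS}. Linear programming improves the Fisher bound when the strength is large relative to the dimension \cite{Yudin}. For small excess at odd strength, see Cheng and Yu \cite{CY}.

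\section{Notation and tools}\label{sec:tools}

\subsection{The kernel and the Gale vectors}
Throughout, $X\subset\Sph{d-1}$ is a $2m$-design, $N=|X|=D_m+c$ and $\lambda=d/2$. Let $\Pol_m$ be the space of polynomials of degree at most $m$ on the sphere. Its reproducing kernel is $K(x\cdot y)$, where $K=C_m^{(\lambda)}+C_{m-1}^{(\lambda)}$ is a sum of two Gegenbauer polynomials \cite[(2.7)]{BD}. Explicitly,
\begin{equation}\label{eq:K}
 K(t)=\sum_{\substack{j,l\ge0\\2j+l\in\{m-1,m\}}}(-1)^j\frac{(\lambda)_{j+l}}{j!\,l!}(2t)^l,
 \qquad K(1)=D_m,
\end{equation}
with $(\lambda)_r=\lambda(\lambda+1)\cdots(\lambda+r-1)$. For real $d>1$, $K$ is a positive multiple of the Jacobi polynomial with parameters $(\frac{d-1}2,\frac{d-3}2)$. So it has $m$ simple zeros in $(-1,1)$ and satisfies \cite[Chapter~IV]{Szego}
\begin{equation}\label{eq:ode}
 (1-t^2)K''-(dt+1)K'+m(m+d-1)K=0.
\end{equation}

The matrix $N^{-1}(K(x\cdot y))_{x,y\in X}$ is the orthogonal projector of $\R^X$ onto the evaluations of $\Pol_m$. The complementary projector has rank $c$ and constant diagonal $c/N$. For $c\ge1$, factoring it gives unit vectors $u_x\in\R^c$, the \emph{Gale vectors} of \cite[Theorem~3.1]{SP}. With $s_{xy}=u_x\cdot u_y$,
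\begin{equation}\label{eq:gale}
\begin{gathered}
 K(x\cdot y)=-c\,s_{xy}\quad(x\ne y),\\
 \sum_{x}p(x)u_x=0\quad(p\in\Pol_m),\qquad
 \sum_{x,y}s_{xy}^2=\frac{N^2}c.
\end{gathered}
\end{equation}

We write $G=(x\cdot y)$ and $\Gamma=(s_{xy})$ for the two Gram matrices, $J$ for the all-ones matrix, and $\circ$ for the entrywise product. The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The matrix $G^{\circ j}\circ\Gamma^{\circ k}$ is a Gram matrix of unit tensors, so
\begin{equation}\label{eq:layers}
 G^{\circ j}\circ\Gamma^{\circ k}\succeq0,\qquad
 \|G^{\circ j}\circ\Gamma^{\circ k}\|_1=N,\qquad
 \rank(G^{\circ j}\circ\Gamma^{\circ k})\le d^jc^k.
\end{equation}

\subsection{An approximate integrality lemma}
Put $\log_*z=\log|z|$ for $z\ne0$, and $\log_*0=0$. The product of the nonzero eigenvalues $\theta_i$ of a symmetric integer matrix is, up to sign, a nonzero coefficient of its characteristic polynomial. Hence
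\begin{equation}\label{eq:det}
 \sum_i\log_*\theta_i\ge0.
\end{equation}

\begin{lemma}[Approximate integrality]\label{lem:integer}
Let $A$ be the adjacency matrix of a graph on $N$ vertices, let $|\ell|\le N$, and let $n$ be an integer nearest to $\ell$. Suppose that $A+\ell I=L+E$ with $L,E$ real symmetric, $\rank L\le r$ and $r\log(4N)\le N/6$.
\begin{enumerate}
\item[(a)] $|\ell-n|\le4\|E\|_1/N$.
\item[(b)] If $\varrho:=\rank(A+nI)-r$ is positive, then
\[
 \varrho\log\frac{\varrho}{5\|E\|_1}\le r\log(2N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Order the eigenvalues $\mu_i$ of $A+\ell I$ by decreasing absolute value. Weyl's inequalities for singular values give $\sum_{i>r}|\mu_i|\le\|E\|_1$. The eigenvalues of $A+nI$ are $\theta_i=\mu_i+n-\ell$, and $|\theta_i|\le2N$.

For (a), assume $\delta=|\ell-n|>0$. Then
\[
 \log_*\theta_i\le-\log2+2|\mu_i|/\delta .
\]
Indeed, if $\theta_i=0$ then $|\mu_i|=\delta$, and otherwise $|\theta_i|\le\frac12+|\mu_i|$. Use this bound for $i>r$ in \eqref{eq:det} to get
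\[
 0\le r\log(4N)-N\log2+2\|E\|_1/\delta\le-N/2+2\|E\|_1/\delta .
\]

For (b), note that $A+nI=L+E'$ with $E'=E+(n-\ell)I$, and $\|E'\|_1\le5\|E\|_1$ by (a). After the $r$ largest singular values of $A+nI$ are removed, $\varrho$ nonzero ones remain, with sum at most $5\|E\|_1$. Now apply \eqref{eq:det} and the arithmetic--geometric mean inequality.
\end{proof}

\section{Corank one at every strength and in every dimension}\label{sec:one}

We use two results of Singh and Parmar.

\begin{fact}[{\cite[Theorems~1.3 and~6.3]{SP}}]\label{fact:SP}
Let $m\ge2$ and $d\ge3$. There is no $2m$-design of corank one on $\Sph{d-1}$ if $d\le m+1$, or if $K+1$ is irreducible over $\Q$.
\end{fact}

Suppose that $c=1$. Then $u_x=\pm1$, and by \eqref{eq:gale} the two sign classes $X_+$ and $X_-$ are $m$-designs of size $N/2$. Also $K(x\cdot y)=1$ for $x\in X_+$ and $y\in X_-$. This is the splitting theorem of \cite{SP}. Write $v_p$ for the $p$-adic valuation, extended to $\overline\Q$.

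\begin{lemma}[Primitivity of the kernel]\label{lem:primitive}
If a design of corank one exists, then for every prime $p$ some coefficient of $K$ has $v_p\le0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of inner products between $X_+$ and $X_-$. It consists of roots of $K-1$, so $|\mathcal B|\le m$. For $\beta\in\mathcal B$ let $f_\beta$ be the polynomial of degree at most $m-1$ that is $1$ at $\beta$ and $0$ on the rest of $\mathcal B$. Join $x\in X_+$ to $y\in X_-$ when $x\cdot y=\beta$.

Both classes are $m$-designs of the same size. Therefore, for $x\in X_\pm$,
\[
 \sum_{y\in X_\mp}f_\beta(x\cdot y)=l_\beta,\qquad
 \sum_{y\in X_\mp}f_\beta(x\cdot y)\,y=\theta_\beta\,x,
\]
where $l_\beta$ and $\theta_\beta$ depend neither on $x$ nor on the sign. The first identity says that the graph is regular of degree $l_\beta$. The second says that the coordinate functions are eigenvectors with eigenvalue $\theta_\beta$, and pairing it with $x$ gives $\theta_\beta=l_\beta\beta$. Thus $l_\beta\beta$ is an algebraic integer.

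Suppose that all coefficients of $K$ have $v_p>0$. Then $K(\beta)=1$ forces $v_p(\beta)<0$, so $p\mid l_\beta$ for every $\beta$. Hence $p$ divides $\sum_\beta l_\beta=N/2$. But $p$ also divides $K(1)=N-1$, a contradiction.
\end{proof}

For an odd prime power $q$, let $i_q\in\{0,\dots,q-1\}$ be the residue of $-\lambda$ modulo $q$, and let a bar denote the least nonnegative residue modulo $q$. Put
\[
 k=\lfloor m/2\rfloor,\qquad b=|K(0)|=\frac{(\lambda)_k}{k!},\qquad W=(2k+1)\binom{2k}k .
\]

\begin{lemma}\label{lem:digits}
Suppose that a design of corank one exists.
\begin{enumerate}
\item[(a)] For every odd prime power $q$, either $\overline m\le2i_q$ or $\overline{m-1}\le2i_q$.
\item[(b)] For every odd prime $p$, $v_p(b)\le v_p(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an odd prime $p$. Counting multiples of each power $q$ of $p$ gives
\begin{equation}\label{eq:carries}
 v_p\Bigl(\frac{(\lambda)_{j+l}}{j!\,l!}\Bigr)
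 =\sum_{q}\Bigl\lfloor\frac{\bar j+\bar l+q-1-i_q}{q}\Bigr\rfloor .
\end{equation}
Each summand is nonnegative, and vanishes exactly when $\bar j+\bar l\le i_q$. By Lemma~\ref{lem:primitive}, all summands vanish for some pair $(j,l)$ occurring in \eqref{eq:K}. For that pair $2\bar j+\bar l\le2i_q$, and $2\bar j+\bar l$ is congruent to $m$ or $m-1$. This proves (a).

By \eqref{eq:carries}, $v_p(b)$ counts the powers $q$ with $\bar k>i_q$. Such a $q$ satisfies $2\bar k+1\ge q$. Otherwise $m$ and $m-1$, which lie in $\{2k-1,2k,2k+1\}$, would both have residue at least $2\bar k-1>2i_q$, against (a). Since $v_p(W)=\sum_q\lfloor(2\bar k+1)/q\rfloor$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Fact~\ref{fact:SP} we may assume $d\ge m+2$. Let $\sigma(k)$ be the binary digit sum of $k$. Then $v_2(k!)=k-\sigma(k)$ and $v_2(W)=\sigma(k)$, so Lemma~\ref{lem:digits}(b) gives
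\begin{equation}\label{eq:oddpart}
 2^{-v_2(b)}\,b\le2^{-\sigma(k)}\,W .
\end{equation}

If $d$ is odd, then $v_2(b)=\sigma(k)-2k$. Thus $b\le4^{-k}W=(3/2)_k/k!$, which forces $d\le3$, a contradiction.

Let $d$ be even. The nonconstant coefficients in \eqref{eq:K} are then even integers, so $b=\binom{\lambda-1+k}k$ is odd by Lemma~\ref{lem:primitive}. By Kummer's theorem, $\lambda-1$ and $k$ have no binary digit $1$ in common. Choose $a$ with $2^{a-1}\le k<2^a$. Since $\lambda-1\ge k$, it follows that $\lambda-1\ge2^a$. Put $h=2^a-k$, so that $1\le h\le k$ and $\sigma(k)=a-\sigma(h-1)$. From \eqref{eq:oddpart},
\begin{equation}\label{eq:ratio}
 1\ge\frac{b}{2^{-\sigma(k)}W}\ge\frac{\binom{2k+h}k}{2^{-\sigma(k)}W}
 =2^{-\sigma(h-1)}\prod_{j=1}^{h-1}\frac{2k+j+1}{k+j}.
\end{equation}
The factor with $j=1$ equals $2$ and the others exceed $3/2$. For $h\ge3$ the product therefore exceeds $2(3/2)^{h-2}\ge h\ge2^{\sigma(h-1)}$, which is impossible. So $h\le2$. In that case the right side of \eqref{eq:ratio} equals $1$, and hence $\lambda=2^a+1$.

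Now $g=2\lambda-m$ lies in $\{3,4,5,6\}$. Every prime power $q$ dividing $\lambda$ has $i_q=0$, so by Lemma~\ref{lem:digits}(a) it divides $g$ or $g+1$. Thus $\lambda$ divides $g(g+1)\in\{12,20,30,42\}$. As $m\ge2$, this leaves
\[
 (d,m)\in\{(6,3),\ (10,5),\ (10,6)\}.
\]
The pair $(10,6)$ violates Lemma~\ref{lem:digits}(a) at $q=7$, where $i_q=2$. For the other two pairs, $K+1$ is given in the variable $z=2t$ by
\[
 2(5z^3+3z^2-6z-1),\qquad 126z^5+70z^4-280z^3-105z^2+105z+16 .
\]
The cubic has no rational root, and the reversal of the quintic is Eisenstein at $7$. Both are irreducible, and Fact~\ref{fact:SP} completes the proof.
\end{proof}

\section{Cluster graphs and bounded corank}\label{sec:clusters}

\noindent\textbf{Standing assumption for Sections~\ref{sec:clusters} and~\ref{sec:linear}.}
The integer $m\ge3$ is fixed, $d$ is large and $1\le c\le d$, so that $N\asymp d^m$. Implied constants depend only on $m$ unless stated otherwise.

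\subsection{The expansion}
Put $\eps=d^{-1/2}$ and write $K(\eps\xi)=aP(\xi)$ with $P$ monic. By \eqref{eq:K}, $a\sim d^{m/2}/m!$, and the coefficients of $P$ are rational functions of $\eps$, regular at $0$. At $\eps=0$, $P$ is the monic Hermite polynomial $H$ of degree $m$, which satisfies
\begin{equation}\label{eq:hermite}
 H''-\xi H'+mH=0.
\end{equation}
The zeros of $H$ are real and simple. So there is $w_0>0$ such that the roots $\beta_1(w),\dots,\beta_m(w)$ of $P-w$ are distinct and analytic in $(w,\eps)$ for $|w|\le w_0$ and small $|\eps|$. We number them in decreasing order for real parameters. Cauchy's estimates give an expansion of the Lagrange polynomials,
\begin{equation}\label{eq:lagrange}
 \frac{P(\xi)-w}{(\xi-\beta_i(w))\,P'(\beta_i(w))}
 =\sum_{j<m}\sum_{k\ge0}e^{(i)}_{jk}\,\xi^jw^k,
 \qquad e^{(i)}_{jk}=O(w_0^{-k}).
\end{equation}

For $x\ne y$, \eqref{eq:gale} says that $\sqrt d\,x\cdot y$ is a root of $P-w$ with $w=-cs_{xy}/a=O(d^{-1/2})$. Hence it equals $\beta_i(w)$ for exactly one $i$. Let $A_i$ be the adjacency matrix of the pairs with index $i$. In particular,
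\begin{equation}\label{eq:small}
 x\cdot y=O(d^{-1/2})\qquad(x\ne y).
\end{equation}
Evaluating \eqref{eq:lagrange} at $(\xi,w)=(\sqrt d\,x\cdot y,\,-cs_{xy}/a)$ for all pairs, including $x=y$, we obtain
\begin{equation}\label{eq:expansion}
 A_i+\ell_iI=\sum_{j<m}\sum_{k\ge0}e^{(i)}_{jk}\,d^{j/2}\Bigl(-\frac ca\Bigr)^{k}\,G^{\circ j}\circ\Gamma^{\circ k}.
\end{equation}
Here, with $t_1>\dots>t_m$ the roots of $K+c$,
\begin{equation}\label{eq:ell}
 \ell_i=\frac{N}{(1-t_i)K'(t_i)}=O(d^{(m-1)/2}),\qquad\sum_i\ell_i=1 .
\end{equation}

\subsection{Bounded corank}

\begin{proposition}\label{prop:bounded}
For fixed $m\ge3$ and $c\ge2$, $2m$-designs of corank $c$ exist in at most finitely many dimensions.
\end{proposition}

\begin{proof}
In this proof constants may also depend on $c$ and on an integer $k_0$. By \eqref{eq:layers}, the terms of \eqref{eq:expansion} with $k<k_0$ have total rank $O(d^{m-1})$, and the others have total trace norm $O(Nd^{(m-1-mk_0)/2})$. Since $k_0$ is arbitrary, Lemma~\ref{lem:integer}(a) shows that $\dist(\ell_i,\Z)$ is smaller than any fixed power of $1/d$. By \eqref{eq:ell}, so is $\dist(\Sigma(d),\Z)$, where
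\[
 \Sigma(d)=\sum_{K(t)=-c}\frac{(K(1)+c)^2}{(1-t)^2K'(t)^2}.
\]

The sum is symmetric in the roots, so $\Sigma\in\Q(d)$. The polynomial part of $\Sigma$ has bounded denominators at integers. If the remainder is nonzero, it is asymptotic to a nonzero multiple of a negative power of $d$, and then $\dist(\Sigma(d),\Z)$ is bounded below by a fixed power of $1/d$ for large $d$. It therefore suffices to prove that $\Sigma$ is not a polynomial.

Regard $d$ as a real variable. For large $d$ the polynomial $K+c$ has $m$ distinct real roots. At $d=1$, $K$ is the sum of two consecutive Legendre polynomials, so $K+c>0$ on $[-1,1]$. The zeros of $K$ still lie in $[-1,1]$, so $K+c$ has at most one real root, counted with multiplicity. Thus $K+c$ has a nonreal root for all $d$ near $1$.

Consequently there is $d_0>1$ such that the roots are real and distinct for $d>d_0$, and two of them coincide at $d_0$. As $d\downarrow d_0$, the roots stay bounded, $K(1)+c$ stays above $c$, and $K'(t)\to0$ at some root. All terms of $\Sigma$ are positive, so $\Sigma\to+\infty$.
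\end{proof}

\section{The linear gap}\label{sec:linear}

Put
\[
 A=A_1+A_m,\qquad \ell=\ell_1+\ell_m,\qquad e_{jk}=e^{(1)}_{jk}+e^{(m)}_{jk}.
\]
Then $A$ is again the adjacency matrix of a graph. The coefficient of $\xi^{m-1}$ in \eqref{eq:lagrange} is $1/P'(\beta_i(w))=\beta_i'(w)$, so
\begin{equation}\label{eq:top}
 \sum_ke_{m-1,k}\,w^k=\beta_1'(w)+\beta_m'(w).
\end{equation}

\subsection{The asymmetry of the kernel}

\begin{lemma}\label{lem:asym}
Let $\eta$ be the largest zero of $H$. Then
\[
 e_{m-1,1}=\frac{8(m-1)(\eta^2-1)}{3H'(\eta)^2}\,\eps^3+O(\eps^4).
\]
In particular $|e_{m-1,1}|\asymp d^{-3/2}$, because $\eta>1$ for $m\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:top}, $e_{m-1,1}=\beta_1''(0)+\beta_m''(0)$, and this is unchanged when $P$ is translated. Put $t_0=-1/(d+2m-2)$ and $\widetilde P(\zeta)=K(t_0+\eps\zeta)/a$. Since $dt_0+1=-(2m-2)t_0$, equation \eqref{eq:ode} becomes
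\[
 \LL\widetilde P=2t_0\eps\bigl(\zeta\widetilde P''-(m-1)\widetilde P'\bigr),
\]
where
\[
 \LL=(1-t_0^2-\eps^2\zeta^2)\partial^2-\zeta\partial+m\bigl(1+(m-1)\eps^2\bigr).
\]
Write $\widetilde P=P_0+P_1$, where $P_0=H+O(\eps)$ has the parity of $m$ and $P_1$ has the opposite parity. The operator $\LL$ preserves parity. Differentiating \eqref{eq:hermite} gives $H'''=\zeta H''-(m-1)H'$, and $t_0=-\eps^2+O(\eps^4)$. Therefore
\[
 \LL P_1=-2\eps^3H'''+O(\eps^4).
\]
At $\eps=0$ the operator $\LL$ is invertible on polynomials of degree less than $m$, and $\LL H'''=3H'''$. Hence $P_1=-\frac23\eps^3H'''+O(\eps^4)$.

Let $\gamma_i(w)$ and $\eta_i(w)$ be the roots of $P_0-w$ and $H-w$, and put $\phi=H'''/H'$. Uniformly on a complex disc about $w=0$, the roots of $\widetilde P-w$ are
\[
 \gamma_i(w)+\tfrac23\eps^3\phi(\eta_i(w))+O(\eps^4).
\]
By parity, $\gamma_m(w)=-\gamma_1((-1)^mw)$, the same relation holds for the $\eta_i$, and $\phi$ is even. Thus $\gamma_1''(0)+\gamma_m''(0)=0$, and
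\[
 e_{m-1,1}=\frac43\eps^3\,(\phi\circ\eta_1)''(0)+O(\eps^4)
 =\frac43\eps^3\,\frac{\phi''(\eta)-\eta\phi'(\eta)}{H'(\eta)^2}+O(\eps^4).
\]
In the last step we used $\eta_1'(0)=1/H'(\eta)$ and $H''(\eta)=\eta H'(\eta)$.

Finally let $\rho=H''/H'$. Then $\phi=\zeta\rho-(m-1)$ and $\rho'=\phi-\rho^2$. At $\zeta=\eta$ these relations give $\rho=\eta$, $\rho'=-(m-1)$ and $\rho''=m\eta$. So $\phi'(\eta)=-(m-2)\eta$ and $\phi''(\eta)=m\eta^2-2(m-1)$, and the numerator equals $2(m-1)(\eta^2-1)$.
\end{proof}

\begin{lemma}[Three-term decomposition]\label{lem:three}
Let $T=G^{\circ(m-1)}\circ\Gamma$ and $r=2md^{m-1}$. Then $A+\ell I=L+\tau T+R$, with $L,R$ symmetric and
\[
 \rank L\le r,\qquad|\tau|\asymp\frac c{d^2},\qquad
 \frac{\|R\|_1}N=\begin{cases}O(c^2d^{-2}),&m=3,\\O(c^2d^{-3}),&m\ge4.\end{cases}
\]
Moreover $\|T\|_2^2=O(Nd/c)$.
\end{lemma}

\begin{proof}
Add the expansions \eqref{eq:expansion} for $i=1$ and $i=m$. Let $L$ consist of the terms with $k=0$, and of those with $k=1$ and $j\le m-2$. Its rank is bounded by \eqref{eq:layers}, since $c\le d$. The term $(j,k)=(m-1,1)$ is $\tau T$, and Lemma~\ref{lem:asym} gives the size of $\tau$.

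The terms with $k\ge2$ form $R$, and their total trace norm is $O(Nc^2d^{-(m+1)/2})$. This proves the estimate unless $m=4$. In that case the terms other than $(j,k)=(3,2)$ contribute $O(Nc^2d^{-3})$. So does that term: $\beta_1+\beta_4$ vanishes identically at $\eps=0$, whence $e_{3,2}=O(\eps)$ by \eqref{eq:top}.

By \eqref{eq:small} and \eqref{eq:gale}, $\|T\|_2^2\le N+O(d^{1-m}N^2/c)=O(Nd/c)$.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:dichotomy}
There are $\kappa>0$ and $C$, depending only on $m$, such that for large $d$ the inequality $1\le c\le\kappa d$ implies $c\le C$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:integer} applies to the decomposition of Lemma~\ref{lem:three}, with $E=\tau T+R$.

\smallskip
\noindent\emph{The case $m=3$.}
Here $\ell=1-\ell_2$, so Lemma~\ref{lem:integer}(a) gives
\begin{equation}\label{eq:m3}
 \dist(\ell_2,\Z)=O(c^2/d^2).
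\end{equation}
Put $z=1-2c/d$. The equation $K+c=0$ reads $(d+4)t^3+3t^2-3t=3z/(d+2)$, and its middle root is $t_2=-z/d+O(d^{-2})$. Hence
\begin{align*}
 (1-t_2)K'(t_2)&=-\frac{d(d+2)}2(1-t_2)\bigl(1-2t_2-(d+4)t_2^2\bigr)\\
 &=-\frac{d(d+2)}2\Bigl(1+\frac{3z-z^2}d+O(d^{-2})\Bigr).
\end{align*}
Since $N=d(d+1)(d+5)/6+c$, formula \eqref{eq:ell} yields
\[
 -3\ell_2=d+4-3z+z^2+O(1/d)=d+2+\frac{2c}d+\frac{4c^2}{d^2}+O(1/d).
\]
For $c\le d/10$, comparison with \eqref{eq:m3} gives $c/d=O(c^2/d^2+1/d)$. If $\kappa$ is small, this forces $c=O(1)$.

\smallskip
\noindent\emph{The case $m\ge4$.}
Choose $\kappa$ so small that $\|R\|_1\le|\tau|N/4$ and $5cd^{m-1}\le N/4$. Let $n$ be an integer nearest to $\ell$. Lemma~\ref{lem:integer}(a) gives $|n-\ell|\le5|\tau|$. Put
\[
 E'=A+nI-L=\tau T+R+(n-\ell)I .
\]

We first bound $\rank E'$ from below. Let $\Pi_0$ and $\Pi$ be the orthogonal projectors onto $\ran T$ and $\ran T\cap\ker E'$. Then $\tr(E'\Pi)=0$ and $\tr\Pi\le\rank T\le cd^{m-1}$, so
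\[
 |\tau|\tr(T\Pi)\le\|R\|_1+5|\tau|cd^{m-1}\le|\tau|N/2 .
\]
The projector $\Pi_0-\Pi$ has rank at most $\rank E'$, and $\tr(T\Pi_0)=N$. By Cauchy--Schwarz,
\[
 N/2\le\tr\bigl(T(\Pi_0-\Pi)\bigr)\le\|T\|_2\sqrt{\rank E'} .
\]
Lemma~\ref{lem:three} now gives $\rank E'\ge\kappa'cd^{m-1}$, with $\kappa'>0$ depending only on $m$.

If $c\ge8m/\kappa'$, it follows that
\[
 \varrho=\rank(A+nI)-r\ge\rank E'-2r\ge\tfrac12\kappa'cd^{m-1}.
\]
On the other hand $\|E\|_1=O(cd^{m-2})$, so $\varrho/(5\|E\|_1)\ge\sqrt d$ for large $d$. Lemma~\ref{lem:integer}(b) then gives
\[
 \tfrac14\kappa'c\,d^{m-1}\log d\le2md^{m-1}\log(2N),
\]
and hence $c=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Corank zero is excluded by \cite{BD}, and corank one by part (a). Propositions~\ref{prop:bounded} and~\ref{prop:dichotomy} give $c>\kappa d$ for all large $d$. In the finitely many remaining dimensions $c\ge2$, so it suffices to decrease the constant.
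\end{proof}

\section{Strength four}\label{sec:four}

Let $m=2$ and $c\ge1$, so that $D_2=d(d+3)/2$. Put
\[
 q=\sqrt{d+3},\qquad Y=\frac{(d+2)G+J}q,\qquad\gamma=\frac{c(d+2)}{D_2},
\]
and assume $\gamma<1$. The matrix $Y$ is positive semidefinite, of rank $d+1$, with diagonal entries $q$. Since $GJ=0$ and $G^2=(N/d)G$, its range contains that of $J$, and $\|Y\|=(d+2)N/(dq)$.

Completing the square in $K(t)=\frac d2((d+2)t^2+2t-1)$ turns \eqref{eq:gale} into
\[
 Y_{xy}^2=1-\gamma s_{xy}\qquad(x\ne y).
\]
Let $A$ be the adjacency matrix of the pairs with $Y_{xy}>0$, and put
\[
 \nu=\frac q{\sqrt{1-\gamma}},\qquad\ell=\frac{\nu+1}2 .
\]
The numbers $Y_{xy}(1-\gamma s_{xy})^{-1/2}$ are $\pm1$ off the diagonal and $\nu$ on it. Therefore
\begin{equation}\label{eq:B}
 B:=A+\ell I=\frac12J+\frac12\sum_{k\ge0}\binom{2k}k\Bigl(\frac\gamma4\Bigr)^k\,Y\circ\Gamma^{\circ k},
\end{equation}
and every summand is positive semidefinite. Also
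\begin{equation}\label{eq:delta}
 \nu^2=d+3+2c+\delta,\qquad\delta=\frac{4c/d+2c\gamma}{1-\gamma}.
\end{equation}

\subsection{The square-root gap}

\begin{proposition}\label{prop:sqrt}
A non-tight $4$-design on $\Sph{d-1}$ has $c\ge(\frac12-o(1))\sqrt d$.
\end{proposition}

\begin{proof}
We may assume $c\le\sqrt d$. Then $\gamma\sim2c/d$ and $\delta\sim4c(c+1)/d$, uniformly in $c$. Write $B=L+E$, where $L$ consists of $\frac12J$ and the terms $k\le1$ of \eqref{eq:B}. Then $\rank L\le(d+1)(c+1)=O(d^{3/2})$. The matrix $E$ is positive semidefinite with trace $Ne$, where
\[
 e\sim\tfrac3{16}q\gamma^2\sim\tfrac34c^2d^{-3/2}\to0 .
\]

Let $n$ be an integer nearest to $\ell$. Lemma~\ref{lem:integer}(b) shows that $\rank(A+nI)=o(N)$. Hence $\ker(A+nI)\cap\ker L$ has dimension $(1-o(1))N$. On this subspace $E$ acts as the scalar $\ell-n$, so
\[
 0\le\ell-n\le(1+o(1))e .
\]
The integer $\nu_0=2n-1$ consequently satisfies
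\[
 0\le\nu^2-\nu_0^2\le4\nu(\ell-n)\le(3+o(1))\frac{c^2}d<\delta .
\]
By \eqref{eq:delta}, $d+3+2c<\nu_0^2\le d+3+2c+\delta$. Thus $\delta\ge1$, which is the assertion.
\end{proof}

\subsection{Corank two}

\begin{proposition}\label{prop:two}
For $d\ge11$ there is no $4$-design on $\Sph{d-1}$ with $D_2+2$ points.
\end{proposition}

\begin{proof}
Put $d_1=d+1$ and $h=N/d_1=\frac d2+1+\frac1{d+1}$. For $c=2$,
\[
 \gamma=\frac{4(d+2)}{d(d+3)},\qquad\nu^2=d+7+\delta,\qquad\delta=\frac{24d+56}{d^2-d-8}.
\]
Write $s_{xy}=\cos(\theta_x-\theta_y)$ and $\Gamma_j=(\cos j(\theta_x-\theta_y))_{x,y}$. For $j\ge1$ the matrix $Y\circ\Gamma_j$ is positive semidefinite of rank at most $2d_1$. Its norm is at most $\|Y\|$, because $(\|Y\|I-Y)\circ\Gamma_j\succeq0$. Each $\Gamma^{\circ k}$ is a convex combination of the $\Gamma_j$ with $j\ge0$.

\smallskip
\noindent\emph{The range $11\le d\le16$.}
Here $\ell<3$, so $A+3I=B+(3-\ell)I$ is a positive definite integer matrix. By \eqref{eq:B}, $B=B_0+B_1+B_2$, where
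\[
 B_0=\tfrac12\bigl((1+\tfrac3{16}\gamma^2)Y+J\bigr),\qquad B_1=\tfrac\gamma4\,Y\circ\Gamma,\qquad B_2\succeq0 .
\]
Put
\[
 b_0=\frac{\tr B_0}{d_1}+3-\ell,\qquad b_1=\frac{\tr B_1}{2d_1}+3-\ell,\qquad b_2=\frac{\tr B_2}{N-3d_1}+3-\ell .
\]
The diagonal entries of $B$, $B_0$ and $B_1$ are $\ell$, $\frac12((1+\frac3{16}\gamma^2)q+1)$ and $\gamma q/4$. Rounded upwards, the values are as follows.
\[
\begin{array}{c|cccccc}
 d&11&12&13&14&15&16\\\hline
 b_0&16.08&17.66&19.30&20.98&22.71&24.49\\
 b_1&1.241&1.233&1.222&1.207&1.192&1.175\\
 b_2&0.334&0.272&0.215&0.160&0.108&0.057
\end{array}
\]
Since $\rank B_0\le d_1$ and $\rank(B_0+B_1)\le3d_1$, the spectrum of $A+3I$ majorises the decreasing list made of $d_1$ copies of $b_0$, $2d_1$ copies of $b_1$ and $N-3d_1$ copies of $b_2$. Concavity of the logarithm and $h-3>3.58$ give
\[
 \frac1{d_1}\log\det(A+3I)\le\log25+2\log1.25+3.58\log0.335<0,
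\]
which is impossible.

\smallskip
\noindent\emph{An inequality for $d\ge17$.}
Let $\mu_1\ge\dots\ge\mu_N\ge0$ be the eigenvalues of $B$. Now $\gamma<0.224$, and the Fourier coefficients of $(1-\gamma\cos\theta)^{-1/2}$ of order at least three have sum at most
\[
 \frac5{64}\gamma^3+\frac{35}{1024}\gamma^4+\frac{63}{256}\,\frac{\gamma^5}{1-\gamma}<\frac{\gamma^3}9 .
\]
The modes of order at most two, together with $J$, have rank at most $5d_1$. So for $i>5d_1$,
\[
 \mu_i\le\frac{\|Y\|\gamma^3}{18}=\frac{16(d+2)^4}{9d^3(d+3)^{5/2}}\cdot\frac N{D_2}<\omega:=2.2\,d^{-3/2}.
\]

We claim that the fractional part of $\ell$ exceeds $\omega$. For $17\le d\le28$, $\ell$ increases with $d$ and $3.037<\ell<3.5$, while $\omega<0.032$. For $d\ge29$ we have $24/d<\delta<1$. The square of $2\lfloor\ell\rfloor-1$ is then at most $d+7$, so $\ell-\lfloor\ell\rfloor\ge\delta/(4\nu)>5d^{-3/2}$. This proves the claim.

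Let $n$ be an integer nearest to $\ell$. By the claim, the eigenvalues $\mu_i+n-\ell$ of $A+nI$ are nonzero for $i>5d_1$. Their absolute values are at most $\chi$, where $\chi=\ell-3$ for $d\le28$ and $\chi=0.515$ for $d\ge29$.

For $i\le d_1$ we use $\log_*(\mu_i+n-\ell)\le\log(\mu_i+1)$ and $\tr B=N\ell$. For $d_1<i\le5d_1$ we use $\log_*(\mu_i+n-\ell)\le\mu_i/2$, together with
\[
 \sum_{i>d_1}\mu_i\le\tr\bigl(B-\tfrac12(Y+J)\bigr)=\tfrac12N(\nu-q).
\]
Dividing \eqref{eq:det} by $d_1$ now gives
\begin{equation}\label{eq:final}
 (h-5)\log(1/\chi)\le\log(h\ell+1)+\tfrac14h(\nu-q).
\end{equation}

\smallskip
\noindent\emph{The range $17\le d\le28$.}
For these twelve values $h\ell+1<54$ and $h(\nu-q)<7$, so the right side of \eqref{eq:final} is less than $5.8$. The left side exceeds $6$, as the following bounds show.
\[
\begin{array}{c|ccc}
 &17\le d\le22&23\le d\le25&26\le d\le28\\\hline
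 h-5>&4.5&7.5&9\\
 \chi<&0.26&0.38&0.5
\end{array}
\]

\smallskip
\noindent\emph{The range $d\ge29$.}
Here $h\le q^2/2$, $\nu-q<5/(2q)$ and $h\ell+1<q^3/2$. Thus \eqref{eq:final} implies
\[
 0.33\,d-2.64\le\log(q^3/2)+5q/16 .
\]
At $d=29$ the left side is $6.93$ and the right side is below $6.3$. The left side has the larger derivative for $d\ge29$, so the inequality fails throughout.
\end{proof}

Theorem~\ref{thm:main}(c) follows from Propositions~\ref{prop:sqrt} and~\ref{prop:two} together with part (a).

\section{Open problems}\label{sec:open}

Our estimates need the low-rank part of an adjacency matrix to occupy a small fraction of its spectrum. This fails in small dimensions, which is why Proposition~\ref{prop:two} omits $4\le d\le10$. Individual cases of that kind are natural targets for the semidefinite method of \cite{GN}. For $13$ or $15$ points on $\Sph2$ one has $\gamma>1$, so the coupling \eqref{eq:gale} does not even separate the inner products into clusters, and a different idea is required.

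We do not claim that the orders of growth in Theorem~\ref{thm:main} are optimal. It would be interesting to know whether the gap at strength four is also linear in $d$, and whether it is superlinear at higher strength. Finally, Proposition~\ref{prop:bounded} is not uniform in $m$. We do not know whether each corank $c\ge2$ occurs for only finitely many pairs $(d,m)$ with $d\ge3$ and $m\ge2$.

\end{document}
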